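\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Uniqueness of solution to scalar BSDEs\\ with continuous generators:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} In \cite{LepSan97,Kob00,HuTang18}, scalar backward stochastic differential equations (BSDEs) are solved for generators which are merely continuous, whereas the known uniqueness theorems require more regularity. In this paper, we determine exactly which continuous generators $g(z)$ give uniqueness, both for $L^p$ solutions under linear growth and for bounded solutions under quadratic growth. In each case the answer is an explicit integral test, and we also compute the largest possible distance between two solutions. The sufficiency extends to random generators depending on $(t,y,z)$. In particular, the bounded analytic generator $\sin(|z|^4)$ admits two bounded solutions with the same terminal value.

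\section{Introduction}

Fix $T>0$. We work on a complete probability space $(\Omega,\mathcal F,\PP)$ carrying a $d$-dimensional Brownian motion $W$, with its augmented filtration $(\mathcal F_t)$. For $p\ge1$, we write $L^p$ for the space of $p$-integrable $\mathcal F_T$-measurable random variables. The spaces $\mathcal S^p$ and $\mathcal M^p$ consist, respectively, of the continuous adapted real processes $Y$ and of the predictable $\R^{1\times d}$-valued processes $Z$ with
$$
\E\Big[\sup_{t\le T}|Y_t|^p\Big]<\infty,\qquad \E\Big[\Big(\int_0^T|Z_t|^2dt\Big)^{p/2}\Big]<\infty .
$$

We study the scalar equation
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\quad t\in[0,T],
\end{equation}
referred to as BSDE $(\xi,f)$. The terminal value $\xi$ is $\mathcal F_T$-measurable. The generator $f$ is predictable in $(\omega,t)$ and continuous in $(y,z)\in\R\times\R^{1\times d}$. The letter $g$ is reserved for deterministic continuous generators which depend on $z$ only.

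\begin{definition}
A solution is a predictable pair $(Y,Z)$ for which, almost surely, $Y$ is continuous, $\int_0^T(|Z_t|^2+|f(t,Y_t,Z_t)|)\,dt<\infty$ and \eqref{bsde} holds. It is called bounded if $Y$ is bounded by a constant.
\end{definition}

Existence requires no regularity of $g$ beyond continuity. If $g$ has linear growth and $\xi\in L^p$ with $p>1$, there is a solution in $\mathcal S^p\times\mathcal M^p$: see Lepeltier and San Martin \cite{LepSan97} for $p=2$, and \cite{Izumi,Fan16} in general. If $g$ has quadratic growth and $\xi$ is bounded, there is a bounded solution, by Kobylanski \cite{Kob00}. For linearly growing generators, Hu and Tang \cite{HuTang18} weakened the assumption on $\xi$ to the integrability of $\psi(|\xi|,\mu)$ with $\mu$ large enough, where
$$
\psi(x,\mu):=x\exp\Big(\mu\sqrt{2\log(1+x)}\,\Big).
$$

For uniqueness, a number of sufficient conditions are available. Under linear growth, the Lipschitz condition of Pardoux and Peng \cite{PP90} has been relaxed in two directions. Bahlali \cite{Bahlali02} allows Lipschitz constants of order $\sqrt{\log R}$ on the ball of radius $R$. Jia \cite{Jia08}, answering a question of Peng, allows uniform continuity in $z$; see \cite{FanJiang10,Fan16} for the dependence on $y$. In the setting of \cite{HuTang18}, uniqueness for Lipschitz generators is due to Buckdahn, Hu and Tang \cite{BHT18}, with extensions in \cite{FanHu19,OKP}. For bounded solutions, the standard assumption \cite{Kob00,HIM05} is
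\begin{equation}\label{kob}
|g(z')-g(z)|\le C(1+|z|+|z'|)\,|z'-z| .
\end{equation}
Further conditions of convexity type are surveyed in \cite{FHT}, and Shi and Yang \cite{ShiYang} treat continuous generators when $\xi$ has a bounded Malliavin derivative. On the negative side, Delbaen, Hu and Bao \cite{DHB11} showed that uniqueness fails for convex generators of superquadratic growth. For generators $g(z)$ of at most quadratic growth, we know of no earlier necessary condition, and of no example of non-uniqueness, in either of the two classical spaces of solutions.

In this paper, we characterize uniqueness in both spaces. For $\eps>0$, let $L_\eps(R)$ be the least $L\ge0$ such that
\begin{equation}\label{defL}
|g(z')-g(z)|\le\eps+L|z'-z|\quad\mbox{whenever }|z|,|z'|\le R .
\end{equation}
We also measure the failure of homogeneity of $g$ by $h_\eps(\theta):=\lim_{\eta\downarrow0}h_{\eps,\eta}(\theta)$, where
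\begin{equation}\label{defh}
h_{\eps,\eta}(\theta):=\sup\left\{\frac{(g(z')-\theta g(z)-\eps)^+}{|z|^2}\ :\ |z|\ge1,\ |z'-\theta z|\le\eta|z|\right\}.
\end{equation}
When $g(z)=o(|z|^2)$ at infinity, this reduces to
$$
h_\eps(\theta)=\sup_{|z|\ge1}|z|^{-2}\big(g(\theta z)-\theta g(z)-\eps\big)^+ .
$$
With the convention $1/0=\infty$, consider the conditions
\begin{align}
&\int_1^\infty\frac{dR}{R\,(1+L_\eps(R)^2)}=\infty, \tag{$\mathrm A_\eps$}\\
&\int_{1-a}^{1+a}\frac{d\theta}{h_\eps(\theta)}=\infty\quad\mbox{for all }a\in(0,1). \tag{$\mathrm B_\eps$}
\end{align}
Our main result, Theorem~\ref{main}, states the following.
\begin{itemize}
\item If $g$ has linear growth, the solution in $\mathcal S^p\times\mathcal M^p$ is unique for all $\xi\in L^p$ if and only if $(\mathrm A_\eps)$ holds for all $\eps>0$.
\item If $g$ has quadratic growth, the bounded solution is unique for all bounded $\xi$ if and only if $(\mathrm B_\eps)$ holds for all $\eps>0$.
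\end{itemize}
These tests apply to each individual generator, in every dimension $d$. The first one also characterizes uniqueness in the class of \cite{BHT18}, for generators which are Lipschitz up to a bounded error. The second one shows that, for bounded solutions and subquadratic $g$, only the behavior of $g$ along rays matters.

We first prove the sufficiency, for general generators. Under $(\mathrm A_\eps)$, we combine the $\eps$-approximation of \cite{Jia08} with the localization on balls of \cite{Bahlali02}, and we let the radius of the ball solve an ordinary differential equation. Under $(\mathrm B_\eps)$, we replace the difference $Y'-\theta Y$ of Briand and Hu \cite{BH08} with $Y'-\Phi(Y)$, where $\Phi$ is a concave function close to the identity. Nonlinear changes of unknown go back to \cite{Kob00}; here $\Phi$ is built from $h_\eps$ and acts on one solution only. For the necessity, we construct solutions forward in time, as is done in \cite{DHB11}. We start two of them at different points and choose piecewise constant controls $Z,Z'$ which force them to meet by time $T$.

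\section{Uniqueness}\label{sec:uniq}

In this section $f$ may be random, and all assumptions on $f$ hold for every $(\omega,t)$. In the variable $y$ we impose the usual one-sided Osgood condition.

\medskip
\noindent(O) There is a continuous, concave, nondecreasing function $\rho$ on $[0,\infty)$, with $\rho(0)=0$ and $\int_{0+}dx/\rho(x)=\infty$, such that
$$
f(t,y',z)-f(t,y,z)\le\rho(y'-y)\quad\mbox{for all }y'>y\mbox{ and all }z .
$$

For $\eps,\delta>0$, let $\alpha=\alpha_{\eps,\delta}$ solve
$$
\alpha(t)=\delta+\int_t^T\big(\eps+\rho(\alpha(s))\big)\,ds,\quad t\in[0,T].
$$
By concavity, $\rho$ is Lipschitz on $[\delta,\infty)$ with constant $\lambda:=\rho(\delta)/\delta$. Hence $\alpha$ is well defined and
\begin{equation}\label{rho}
\rho(\alpha(t)+x)\le\rho(\alpha(t))+\lambda x,\quad x\ge0 .
\end{equation}
By Bihari's inequality, $\alpha_{\eps,\delta}\to0$ uniformly as $\eps,\delta\to0$. For a generator $g(z)$ we take $\rho=0$, so that $\alpha(t)=\delta+\eps(T-t)$.

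We begin with linearly growing generators. For a general $f$, the number $L_\eps(R)\in[0,\infty]$ is the least $L$ for which \eqref{defL} holds for all the functions $f(\omega,t,y,\cdot)$ with $|y|\le R$. It is nondecreasing in $R$, and it is finite under $(\mathrm A_\eps)$.

\begin{lemma}\label{weight}
Assume {\rm(O)}, and $(\mathrm A_\eps)$ for some $\eps>0$. Let $(Y,Z)$ and $(Y',Z')$ be solutions with generator $f$ such that $Y'_T\le Y_T$, and set $V:=1+|Y|+|Z|+|Z'|$. Suppose that there are constants $q\in(1,2)$, $\kappa>0$, $K\ge0$ and a predictable process $G\ge0$ such that $Y'-Y\in\mathcal S^q$,
$$
|f(t,Y_t,Z'_t)-f(t,Y_t,Z_t)|\le G_t+K|Z'_t-Z_t|,\qquad \E\int_0^TG_t^qV_t^\kappa\,dt<\infty .
$$
Then $Y'-Y\le\alpha_{\eps,\delta}$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Set $\Delta:=Y'-Y-\alpha$, $U:=\Delta^+$ and $v:=Z'-Z$. Then $U_T=0$ and
$$
d\Delta_t=\big[f(t,Y_t,Z_t)-f(t,Y'_t,Z'_t)+\eps+\rho(\alpha(t))\big]dt+v_t\,dW_t .
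$$
Let $R\ge1$ and $\ell:=K+L_\eps(R)$. On $\{\Delta_t>0\}$, by (O), \eqref{rho} and the definition of $L_\eps$, the bracket is at least
$$
-\lambda U_t-\ell|v_t|-G_t\one_{\{V_t>R\}} .
$$
The function $(x^+)^q$ has a locally absolutely continuous derivative, so the It\^o--Tanaka and occupation times formulas give
$$
dU^q_t=qU_t^{q-1}d\Delta_t+\frac{q(q-1)}2U_t^{q-2}\one_{\{U_t>0\}}|v_t|^2dt .
$$
For $U>0$, Young's inequality yields
$$
q\ell U^{q-1}|v|\le\frac{q(q-1)}2U^{q-2}|v|^2+\frac{q\ell^2}{2(q-1)}U^q,\qquad qU^{q-1}G\le(q-1)U^q+G^q .
$$
Thus there is a constant $C=C(q,\lambda,K)>0$ such that, simultaneously for all $R\ge1$, the drift of $U^q$ is at least
\begin{equation}\label{drift}
-C\big(1+L_\eps(R)^2\big)U_t^q-R^{-\kappa}G_t^qV_t^\kappa .
\end{equation}

Now fix $R_0\ge1$ and define $R(t)\ge R_0$ by
$$
\int_{R_0}^{R(t)}\frac{dr}{r\,(1+L_\eps(r)^2)}=\frac{Ct}\kappa,\quad t\in[0,T].
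$$
Thanks to $(\mathrm A_\eps)$, the function $R(\cdot)$ is finite and Lipschitz on $[0,T]$, and $(R^\kappa)'=C(1+L_\eps(R)^2)R^\kappa$ almost everywhere. Using \eqref{drift} with $R=R(t)$, we see that
$$
R(t)^\kappa U_t^q+\int_0^tG_s^qV_s^\kappa\,ds
$$
is a local submartingale. It is dominated by an integrable random variable, and hence is a submartingale. Since $U_T=0$,
$$
R_0^\kappa\,\E[U_t^q]\le\E\int_0^TG_s^qV_s^\kappa\,ds,\quad t\in[0,T].
$$
Neither $U$ nor the right-hand side depends on $R_0$. Letting $R_0\to\infty$, we get $U=0$.
\end{proof}

\begin{theorem}\label{suffLp}
Assume {\rm(O)} and $|f(t,y,z)-f(t,0,0)|\le\gamma(1+|y|+|z|)$ for some $\gamma>0$. Let $p>1$, and let $(Y,Z),(Y',Z')\in\mathcal S^p\times\mathcal M^p$ be solutions with generator $f$ such that $Y'_T\le Y_T$. If $(\mathrm A_\eps)$ holds, then $Y'-Y\le\alpha_{\eps,\delta}$ for all $\delta>0$. In particular, if $(\mathrm A_\eps)$ holds for every $\eps>0$, then $Y'\le Y$.
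\end{theorem}

\begin{proof}
We may suppose $p\le2$. Then $\E\int_0^TV_t^p\,dt<\infty$ by H\"older's inequality. Apply Lemma~\ref{weight} with $K=0$, $G=2\gamma V$, any $q\in(1,p)$ and $\kappa=p-q$.
\end{proof}

The same lemma applies below $L^p$. Suppose that, for some $\beta\ge0$, $\gamma>0$ and $\mu>\gamma\sqrt T$,
\begin{equation}\label{bht}
|f(t,y,z)-f(t,0,0)|\le\beta|y|+\gamma|z|,\qquad
\psi\Big(|\xi|+\int_0^T|f(t,0,0)|\,dt,\,\mu\Big)\in L^1 .
\end{equation}
Call $(Y,Z)$ a $\psi$-solution if it is a solution and $\psi(|Y|,\nu)$ is of class (D) for some $\nu>0$. By \cite[Theorems 2.4 and 2.5]{BHT18}, a $\psi$-solution exists under \eqref{bht}, and it is unique if $f$ is Lipschitz with constants $\beta$ in $y$ and $\gamma$ in $z$.

\begin{theorem}\label{suffpsi}
Assume {\rm(O)}, \eqref{bht}, and $(\mathrm A_\eps)$ for every $\eps>0$. Assume also that, for some $K>0$,
\begin{equation}\label{coarse}
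|f(t,y',z')-f(t,y,z)|\le K\big(1+|y'-y|+|z'-z|\big).
\end{equation}
Then BSDE $(\xi,f)$ has exactly one $\psi$-solution.
\end{theorem}

\begin{proof}
Let $(Y,Z)$ and $(Y',Z')$ be two $\psi$-solutions. By \eqref{coarse}, their difference solves the BSDE with terminal value $0$ and generator $k_t(1+|y|+|z|)$, for some predictable process $k$ with $|k|\le K$. It is a $\psi$-solution, because $\psi$ is nondecreasing in both variables and $\psi(2x,\nu)\le\psi(2,\nu)\psi(x,\nu)$ by \cite[Proposition 2.3]{BHT18}. The square-integrable solution of this Lipschitz BSDE is bounded, by the comparison theorem. The uniqueness theorem of \cite{BHT18} therefore shows that $Y'-Y$ is bounded.

Since $Y$ is of class (D), we have $\PP(\sup_t|Y_t|\ge x)\le C/x$, and so $\E[\sup_t|Y_t|^{1/2}]<\infty$. Under the growth condition in \eqref{bht}, \cite[Lemma 3.1]{BDHPS03} states that, for any $r>0$, $(\int_0^T|Z_t|^2dt)^{1/2}$ has a moment of order $r$ as soon as $\sup_t|Y_t|$ and $\int_0^T|f(t,0,0)|\,dt$ do. Taking $r=1/2$, and arguing likewise for $Z'$, we get $\E\int_0^TV_t^{1/2}dt<\infty$. Lemma~\ref{weight}, with $G=K$, $q=3/2$ and $\kappa=1/2$, now gives $Y'\le Y$. By symmetry $Y=Y'$, and then $Z=Z'$.
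\end{proof}

We turn to bounded solutions. Fix $M>0$ and consider the following assumption.

\medskip
\noindent(Q) There is $\gamma>0$ such that $|f(t,y,z)|\le\gamma(1+|z|^2)$ for $|y|\le M$. The functions $f(\omega,t,y,\cdot)$ with $|y|\le M$ have a common modulus of continuity on $\{|z|\le2\}$.
\medskip

\noindent Every continuous $g$ of quadratic growth satisfies (Q). For a general $f$, the supremum in \eqref{defh} is also taken over all the functions $f(\omega,t,y,\cdot)$ with $|y|\le M$.

\begin{proposition}\label{proph}
Under {\rm(Q)}, the following assertions hold.

(i) The function $h_\eps$ is bounded and upper semicontinuous on $[0,2]$.

(ii) If $k$ is continuous and $k>h_\eps$ on a compact interval $I\subset[0,2]$, then $k>h_{\eps,\eta}$ on $I$ for all small $\eta>0$.
\end{proposition}

\begin{proof}
Boundedness follows from the quadratic growth. Since $|f(t,y,z)|\le2\gamma|z|^2$ for $|z|\ge1$ and $|y|\le M$, we have
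\begin{equation}\label{shift}
h_{\eps,\eta}(\theta')\le h_{\eps,2\eta}(\theta)+2\gamma\eta\quad\mbox{if }|\theta'-\theta|\le\eta .
\end{equation}
As $\eta\downarrow0$, the right-hand side decreases to $h_\eps(\theta)$. This proves (i). For (ii), inequality \eqref{shift} and the continuity of $k$ show that each $\theta\in I$ has a neighborhood in $I$ on which $h_{\eps,\eta}<k$ for some $\eta>0$. We conclude by compactness, as $h_{\eps,\eta}$ is nondecreasing in $\eta$.
\end{proof}

\begin{theorem}\label{suffb}
Assume {\rm(O)} and {\rm(Q)}. Let $(Y,Z)$ and $(Y',Z')$ be solutions with generator $f$ such that $|Y|,|Y'|\le M$ and $Y'_T\le Y_T$. If $(\mathrm B_\eps)$ holds, then $Y'-Y\le\alpha_{\eps,\delta}$ for all $\delta>0$. In particular, if $(\mathrm B_\eps)$ holds for every $\eps>0$, then $Y'\le Y$.
\end{theorem}

\begin{proof}
By (Q), we can choose $a\in(0,1/2]$ so small that $2aM\le\delta$ and, with $I:=[1-a,1+a]$,
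\begin{equation}\label{smallz}
f(t,y,z')-\theta f(t,y,z)\le\eps\quad\mbox{if }\theta\in I,\ |y|\le M,\ |z|\le1,\ |z'-\theta z|\le a .
\end{equation}
By Proposition~\ref{proph}(i), $h_\eps$ is on $I$ the limit of a strictly decreasing sequence of continuous functions. By $(\mathrm B_\eps)$ and monotone convergence, there is thus a continuous function $k>h_\eps$ on $I$ with
\begin{equation}\label{long}
\int_I\frac{d\theta}{k(\theta)}>4M .
\end{equation}
Choose $\eta\in(0,a]$ such that $h_{\eps,\eta}<k$ on $I$. We claim that, for some $C>0$,
\begin{equation}\label{key}
f(t,y,z')-\theta f(t,y,z)\le\eps+k(\theta)|z|^2+C|z'-\theta z|^2
\end{equation}
for all $\theta\in I$, $|y|\le M$ and all $z,z'$. If $|z'-\theta z|\le\eta(1\vee|z|)$, this follows from \eqref{smallz} when $|z|\le1$, and from $h_{\eps,\eta}<k$ when $|z|\ge1$. Otherwise, each of $1$, $|z|$ and $|z'|$ is at most a constant times $|z'-\theta z|$, and \eqref{key} follows from the quadratic growth.

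In view of \eqref{long}, the relation
$$
\int_{\Phi'(y)}^{1+a}\frac{d\theta}{2k(\theta)}=y+M,\quad y\in[-M,M],
$$
defines, up to an additive constant, a function $\Phi\in C^2([-M,M])$ with $\Phi'\in I$ and $\Phi''=-2k(\Phi')$. Since $|\Phi'-1|\le a$, we can choose the constant so that
\begin{equation}\label{close}
y-\delta\le\Phi(y)\le y,\quad y\in[-M,M].
\end{equation}
Set
$$
\Delta:=Y'-\Phi(Y)-\alpha,\qquad \theta_t:=\Phi'(Y_t),\qquad v_t:=Z'_t-\theta_tZ_t .
$$
Then $\Delta_T\le0$, and It\^o's formula gives
$$
d\Delta_t=\big[\theta_tf(t,Y_t,Z_t)-f(t,Y'_t,Z'_t)+k(\theta_t)|Z_t|^2+\eps+\rho(\alpha(t))\big]dt+v_t\,dW_t .
$$
On $\{\Delta_t>0\}$, we have $0<Y'_t-Y_t\le\alpha(t)+\Delta_t$ by \eqref{close}. Hence (O) and \eqref{rho} give
$$
f(t,Y'_t,Z'_t)\le f(t,Y_t,Z'_t)+\rho(\alpha(t))+\lambda\Delta_t .
$$
Together with \eqref{key}, this shows that the drift of $\Delta$ is at least $-\lambda\Delta_t-C|v_t|^2$ on $\{\Delta_t>0\}$.

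Let $U:=(e^{2C\Delta}-1)^+$. By the It\^o--Tanaka formula, for some local martingale $N$,
$$
dU_t\ge-2C\lambda\Delta_t^+e^{2C\Delta_t}dt+dN_t\ge-\lambda'U_t\,dt+dN_t .
$$
Here $\lambda'$ is a constant, because $2C\Delta^+\le U$ and $\Delta$ is bounded. So $e^{\lambda't}U_t$ is a bounded nonnegative submartingale which vanishes at $T$. Therefore $\Delta\le0$, and $Y'\le\Phi(Y)+\alpha\le Y+\alpha$.
\end{proof}

\section{Non-uniqueness}

In this section the generator is $g(z)$. Given $x>0$ and two predictable processes $Z,Z'$ with bounded paths, we set
\begin{equation}\label{forward}
\begin{split}
Y_t&:=-\int_0^tg(Z_s)\,ds+\int_0^tZ_s\,dW_s,\\
Y'_t&:=x-\int_0^tg(Z'_s)\,ds+\int_0^tZ'_s\,dW_s .
\end{split}
\end{equation}
Suppose that $Y'_T\le Y_T$ almost surely. Then $\tau:=\inf\{t:Y'_t=Y_t\}\le T$. If we replace $Z$ and $Z'$ with $0$ after $\tau$, both processes equal $Y_\tau-g(0)(t-\tau)$ on $[\tau,T]$. We obtain two solutions with the same terminal value and with initial values $0$ and $x$. We call them the \emph{merged solutions}.

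The controls $Z,Z'$ will be chosen in stages, with the help of the following elementary estimate.

\begin{lemma}\label{stage}
Let $\sigma\le\sigma'\le T$ be stopping times and let $b,c>0$. If $dX_t=-m_t\,dt+v_t\,dW_t$ on $[\sigma,\sigma']$, with $|v_t|^2\le c\,m_t$, then
$$
\PP\big(X_{\sigma'}-X_\sigma\ge b\mid\mathcal F_\sigma\big)\le e^{-2b/c}.
$$
\end{lemma}

\begin{proof}
By It\^o's formula, $\exp(2(X_t-X_\sigma)/c)$ is a positive local supermartingale on $[\sigma,\sigma']$. Apply Fatou's lemma and Markov's inequality.
\end{proof}

\begin{theorem}\label{necLp}
Let $|g(z)|\le\gamma(1+|z|)$, and suppose that $(\mathrm A_\eps)$ fails. For every $x\in(0,\eps T)$, there is a terminal value $\xi$ such that BSDE $(\xi,g)$ has two solutions with $Y'_0-Y_0=x$, both belonging to $\mathcal S^p\times\mathcal M^p$ for all $p>1$.
\end{theorem}

\begin{proof}
Set $\ell_j:=\frac12L_\eps(e^j)$. Since $L_\eps$ is nondecreasing,
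$$
\sum_{j\ge1}\frac1{1+4\ell_j^2}\le\int_1^\infty\frac{dR}{R\,(1+L_\eps(R)^2)}<\infty .
$$
We consider only indices $j$ so large that $\ell_j>0$. The numbers $c_j:=8\eps/\ell_j^2$ are then summable.

We claim that there are points $z_j,z'_j$ in the ball of radius $e^j$ with
\begin{equation}\label{pair}
g(z'_j)-g(z_j)\ge\eps+\frac{\ell_j}2|z'_j-z_j|,\qquad|z'_j-z_j|\le\frac{4\eps}{\ell_j}.
\end{equation}
Indeed, as $\ell_j<L_\eps(e^j)$, the ball contains $z,z'$ with $g(z')-g(z)>\eps+\ell_j|z'-z|$. If $|z'-z|\le4\eps/\ell_j$, these points will do. If not, cut the segment from $z$ to $z'$ into equal pieces of length $r\in[2\eps/\ell_j,4\eps/\ell_j]$. On one of the pieces, the increment of $g$ is at least $\ell_jr\ge\eps+\ell_jr/2$, and we take its endpoints. From \eqref{pair} we get
\begin{equation}\label{ratio}
|z'_j-z_j|^2\le c_j\big(g(z'_j)-g(z_j)-\eps\big).
\end{equation}

Choose positive numbers $n_j\to\infty$ with $\sum_jn_jc_j<\infty$, and then $j_0$ such that $\sum_{j\ge j_0}n_jc_j\le\eps T-x$. With $Y,Y'$ given by \eqref{forward}, set
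$$
X_t:=Y'_t-Y_t+\eps t .
$$
Let $\tau_{j_0-1}:=0$. For $j\ge j_0$, we take $(Z,Z')=(z_j,z'_j)$ on $(\tau_{j-1},\tau_j]$, where
$$
\tau_j:=\inf\{t\ge\tau_{j-1}:X_t-X_{\tau_{j-1}}=n_jc_j\}\wedge T .
$$
On this interval,
$$
dX_t=-\big(g(z'_j)-g(z_j)-\eps\big)dt+(z'_j-z_j)\,dW_t .
$$
By \eqref{ratio} and Lemma~\ref{stage}, $\PP(\tau_j<T)\le e^{-2n_j}\PP(\tau_{j-1}<T)$. Hence $N:=\inf\{j:\tau_j=T\}$ satisfies
$$
\PP(N>j)\le e^{-2(n_{j_0}+\dots+n_j)} .
$$
As $n_j\to\infty$, we have $\E[e^{pN}]<\infty$ for every $p$. In particular, the controls are almost surely defined up to time $T$, and $|Z|,|Z'|\le e^N$.

By construction, $X_T\le x+\sum_{j\ge j_0}n_jc_j\le\eps T$, that is, $Y'_T\le Y_T$. The merged solutions belong to every $\mathcal S^p\times\mathcal M^p$, by the bound on the controls, the linear growth of $g$ and the Burkholder--Davis--Gundy inequality.
\end{proof}

The solutions just constructed need not be bounded. To obtain bounded ones, we must also force $Y'$ to meet $Y$ before $Y$ leaves a fixed interval. We do this by keeping $Y'$ below a concave function of $Y$.

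\begin{theorem}\label{necb}
Let $|g(z)|\le\gamma(1+|z|^2)$, and suppose that $(\mathrm B_\eps)$ fails. For every $x\in(0,\eps T)$, there is a bounded terminal value $\xi$ such that BSDE $(\xi,g)$ has two bounded solutions with $Y'_0-Y_0=x$.
\end{theorem}

\begin{proof}
Write $h:=h_\eps$. Since $1/h$ is integrable near $1$, there is an interval $I=[1-a,1+a]$, with $0<a<1$, such that $\int_Id\theta/h(\theta)\le1/(16\gamma)$. For a compact interval $J\subset I$ of length $|J|>0$, let $s_J:=\max_Jh$; the maximum is attained by Proposition~\ref{proph}(i). As $|J|/s_J\le\int_Jd\theta/h(\theta)$, we have
\begin{equation}\label{sJ}
s_J\ge16\gamma|J| .
\end{equation}

We first construct the concave function. The map $\theta\mapsto\int_\theta^1dr/h(r)$ is a decreasing homeomorphism from $I$ onto a compact interval. Let $\Theta:\R\to I$ be its inverse, extended by $1+a$ on the left and by $1-a$ on the right. For each $J$, the function $\Theta$ is Lipschitz with constant $s_J$ on the interval $\Theta^{-1}(J)$. Put $\Phi(y):=\int_0^y\Theta(u)\,du$. Then $\Phi$ is concave, $\Phi'=\Theta$ is Lipschitz, and
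\begin{equation}\label{second}
\Phi''\ge-s_J\quad\mbox{almost everywhere on }\Theta^{-1}(J).
\end{equation}
Since $\Theta(0)=1$ and $\Theta(\pm\infty)=1\mp a$, we also have
\begin{equation}\label{tent}
\Phi(y)\le y\quad\mbox{for all }y,\qquad y-\Phi(y)\to\infty\quad\mbox{as }|y|\to\infty .
\end{equation}

Next we attach a pair of controls to each $J$. Choose $\theta_J\in J$ with $h(\theta_J)=s_J$. Since $h_{\eps,|J|}(\theta_J)\ge s_J>0$, there are $z_J,z'_J$ with $|z_J|\ge1$,
$$
|z'_J-\theta_Jz_J|\le|J|\,|z_J|,\qquad g(z'_J)-\theta_Jg(z_J)-\eps\ge\frac78s_J|z_J|^2 .
$$
For $\theta\in J$, we have $|\theta-\theta_J|\,|g(z_J)|\le2\gamma|J|\,|z_J|^2\le\frac18s_J|z_J|^2$ by \eqref{sJ}. Consequently, for all $\theta\in J$,
\begin{equation}\label{pairJ}
\begin{split}
g(z'_J)-\theta g(z_J)-\eps-\frac12s_J|z_J|^2&\ge\frac14s_J|z_J|^2\ge4\gamma|J|\,|z_J|^2,\\
|z'_J-\theta z_J|^2&\le4|J|^2|z_J|^2 .
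\end{split}
\end{equation}

With $Y,Y'$ given by \eqref{forward}, set
$$
X_t:=Y'_t-\Phi(Y_t)+\eps t .
$$
It\^o's formula applies to $\Phi$, whose derivative is Lipschitz; by the occupation times formula, the values of $\Phi''$ on a null set play no role. We get $dX_t=-m_t\,dt+v_t\,dW_t$, where
$$
m_t=g(Z'_t)-\Theta(Y_t)g(Z_t)-\eps+\frac12\Phi''(Y_t)|Z_t|^2,\qquad v_t=Z'_t-\Theta(Y_t)Z_t .
$$
By \eqref{second} and \eqref{pairJ}, we have, $d\PP\otimes dt$-almost everywhere,
\begin{equation}\label{ratioJ}
|v_t|^2\le\frac{|J|}\gamma\,m_t\quad\mbox{on }\big\{\Theta(Y_t)\in J,\ (Z_t,Z'_t)=(z_J,z'_J)\big\}.
\end{equation}

We now define the controls. Let $a_j:=2^{-j}a$ and $c_j:=2a_j/\gamma$, and choose $j_0\ge1$ with $\sum_{j\ge j_0}c_j\le\eps T-x$. Let $\tau_{j_0-1}:=0$. For $j\ge j_0$, stage $j$ starts at $\tau_{j-1}$ and ends at
$$
\tau_j:=\inf\{t\ge\tau_{j-1}:X_t-X_{\tau_{j-1}}=c_j\}\wedge T .
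$$
During this stage we repeat the following step. Let $\theta^*$ be the point of the finite grid $I\cap(1+a_j\mathbb Z)$ nearest to the current value of $\Theta(Y)$, the smaller one in case of a tie. Let $J:=I\cap[\theta^*-a_j,\theta^*+a_j]$, and use the controls $(z_J,z'_J)$ until $|\Theta(Y)-\theta^*|=a_j$ or the stage ends.

Only finitely many intervals $J$ can occur in stage $j$. The controls are therefore bounded during this stage, and $Y$ extends continuously to the supremum of the successive switching times. On the other hand, $\Theta(Y)$ moves by at least $a_j/2$ during each completed step. So the stage almost surely consists of finitely many steps, and $\tau_j$ is well defined.

Throughout stage $j$ we have $|v_t|^2\le c_jm_t$, by \eqref{ratioJ}. Lemma~\ref{stage} gives $\PP(\tau_j<T)\le e^{-2}\PP(\tau_{j-1}<T)$. Hence, almost surely, $\tau_j=T$ for some $j$. The controls are thus defined up to time $T$, are predictable, and take finitely many values along almost every path.

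By construction, $X_t\le x+\sum_{j\ge j_0}c_j\le\eps T$ for all $t$, that is,
\begin{equation}\label{barrier}
Y'_t\le\Phi(Y_t)+\eps(T-t),\quad t\in[0,T].
\end{equation}
In particular $Y'_T\le\Phi(Y_T)\le Y_T$. Up to the meeting time $\tau$ we have $Y_t\le Y'_t$, so \eqref{barrier} and \eqref{tent} yield
$$
Y_t-\Phi(Y_t)\le\eps T,\qquad0\le Y'_t-Y_t\le\eps T,\qquad t\le\tau .
$$
By \eqref{tent}, $Y$ and $Y'$ are bounded on $[0,\tau]$ by a deterministic constant. The merged solutions are therefore bounded.
\end{proof}

\section{Necessary and sufficient conditions}

For $p\in(1,\infty)$, let $D_p(g)$ be the supremum of $|Y'_0-Y_0|$ over all pairs of solutions in $\mathcal S^p\times\mathcal M^p$ with generator $g$ and a common terminal value. Define $D_\infty(g)$ in the same way with bounded solutions. We can now give the main result, in which $\sup\emptyset=0$.

\begin{theorem}\label{main}
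Let $g:\R^{1\times d}\to\R$ be continuous, and let $\gamma>0$.

(i) Assume $|g(z)|\le\gamma(1+|z|)$, and let $p\in(1,\infty)$. BSDE $(\xi,g)$ has a unique solution in $\mathcal S^p\times\mathcal M^p$ for every $\xi\in L^p$ if and only if $(\mathrm A_\eps)$ holds for every $\eps>0$. Moreover,
$$
D_p(g)=T\,\sup\{\eps>0:(\mathrm A_\eps)\mbox{ fails}\}.
$$

(ii) Assume $|g(z)|\le\gamma(1+|z|^2)$. BSDE $(\xi,g)$ has a unique bounded solution for every bounded $\xi$ if and only if $(\mathrm B_\eps)$ holds for every $\eps>0$. Moreover,
$$
D_\infty(g)=T\,\sup\{\eps>0:(\mathrm B_\eps)\mbox{ fails}\}.
$$

(iii) Assume $|g(z)-g(0)|\le\gamma|z|$ and \eqref{coarse}, and let $\mu>\gamma\sqrt T$. BSDE $(\xi,g)$ has a unique $\psi$-solution for every $\xi$ with $\psi(|\xi|,\mu)\in L^1$ if and only if $(\mathrm A_\eps)$ holds for every $\eps>0$.
\end{theorem}

\begin{proof}
In all three cases, solutions exist by the results recalled in Sections 1 and~\ref{sec:uniq}.

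Consider (i). If $(\mathrm A_\eps)$ holds, Theorem~\ref{suffLp} with $\rho=0$ and $\delta\to0$ shows that two solutions with the same terminal value satisfy $|Y'_t-Y_t|\le\eps(T-t)$. Hence $D_p(g)\le\eps T$. If this is so for every $\eps$, then $Y=Y'$, and so $Z=Z'$. If $(\mathrm A_\eps)$ fails, Theorem~\ref{necLp} gives $D_p(g)\ge\eps T$, and uniqueness fails. This proves both the equivalence and the formula.

Assertion (ii) follows in the same way from Theorems~\ref{suffb} and~\ref{necb}. Assertion (iii) follows from Theorems~\ref{suffpsi} and~\ref{necLp}: since $\psi(x,\mu)\le C(1+x^2)$, every solution with $Y\in\mathcal S^2$ is a $\psi$-solution and satisfies $\psi(|Y_T|,\mu)\in L^1$.
\end{proof}

\begin{remark}\rm
In (i) and (ii), uniqueness for all terminal values implies the comparison principle, by Theorems~\ref{suffLp} and~\ref{suffb}. Neither test depends on $T$, and the first does not depend on $p$. The necessity has been proved for generators $g(z)$ only. In (iii), condition \eqref{coarse} is used for the sufficiency, and we do not characterize uniqueness of $\psi$-solutions without it.
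\end{remark}

\begin{example}\rm
Let $g(z)=|z|^a\sin(|z|^b)$ with $a\ge0$ and $b>0$. Below, $c$ and $C$ denote positive constants.

\emph{For $a\le1$, uniqueness holds for all $\xi\in L^p$ if and only if $a+b\le1$.} If $a+b\le1$, then $g$ is uniformly continuous and $L_\eps$ is bounded. If $a+b>1$, we compare two consecutive extreme points of the sine and find $L_\eps(R)\ge cR^{a+b-1}$ for $\eps<2$ and large $R$. So $(\mathrm A_\eps)$ fails.

\emph{For $a\le2$, the bounded solution is unique for all bounded $\xi$ if and only if $a+b\le2$.} If $a+b\le2$, then $|\nabla g(z)|\le C|z|$ for $|z|\ge1/2$, so $h_\eps(\theta)\le C|\theta-1|$ near $1$. Now let $a+b>2$ and $\eps<2$. For $\theta\ne1$ close to $1$, put $s:=|\theta^b-1|$ and choose $z$ with $\sin(|z|^b)=-1$ and $\big||z|^b-\pi/s\big|\le\pi$. Then $|\theta z|^b=|z|^b\pm\pi+O(s)$, so that $g(\theta z)-\theta g(z)=(2+o(1))|z|^a$ as $\theta\to1$. Hence
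$$
h_\eps(\theta)\ge c|z|^{a-2}\ge c|\theta-1|^{(2-a)/b},
$$
and $(\mathrm B_\eps)$ fails because $(2-a)/b<1$.

Thus $|z|\sin|z|$ and $\sin(|z|^2)$ give uniqueness of bounded solutions but not of $L^2$ solutions. For $|z|^2\sin|z|$ and $\sin(|z|^4)$, even bounded solutions need not be unique. For the last generator $D_\infty(g)=2T$, the largest value compatible with $|g|\le1$.
\end{example}

\begin{example}\rm
Condition $(\mathrm A_\eps)$ holds for all $\eps$ if $g$ is the sum of a uniformly continuous function and a function whose Lipschitz constant on the ball of radius $R$ is $O(\sqrt{\log R\,\log\log R}\,)$. For $g(z)=\sin(|z|\log^b(e+|z|))$ with $b>0$, we have $L_\eps(R)=O(\log^bR)$, and this order is attained when $\eps<2$. So uniqueness holds for all $\xi\in L^p$ if and only if $b\le1/2$.
\end{example}

\begin{example}\rm
Condition \eqref{kob} gives $h_\eps(\theta)\le C|\theta-1|$ near $1$, but it is far from necessary. The same bound holds for every continuous $g$ which is positively homogeneous of degree $a\in(0,2]$, however irregular it is on the unit sphere. Indeed, by scaling and uniform continuity on balls,
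$$
h_\eps(\theta)\le|\theta^a-\theta|\max_{|z|=1}|g(z)| .
$$
For instance, bounded solutions are unique for $g(z)=|z_1|^{3/2}|z_2|^{1/2}$.

On the other hand, the growth of the Lipschitz constant in \eqref{kob} cannot be relaxed by any unbounded factor. Let $K:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. Take a smooth function $\chi:\R\to[0,1]$ supported in $[-1/2,1/2]$ with $\chi(0)=1$. Choose $R_n\ge2$ with $R_{n+1}\ge10R_n$ and $K(R_n/2)\ge2n\|\chi'\|_\infty$, and set
$$
g(z):=\sum_{n\ge1}R_n^2\,\chi\Big(n\Big(\frac{|z|}{R_n}-1\Big)\Big).
$$
Then $g$ is smooth, $0\le g(z)\le4|z|^2$ and $|\nabla g(z)|\le|z|K(|z|)$. Let $\theta\in[1/2,2]$ with $\theta\ne1$. For $|z|=R_n/\theta$ and $n$ large, we have $g(z)=0$ and $g(\theta z)=\theta^2|z|^2$. So $h_\eps(\theta)\ge\theta^2$ for every $\eps>0$, and $D_\infty(g)=\infty$.
\end{example}

\end{document}
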